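# One resolvent lemma, applied twice: a short proof of the large-system theorem for adaptive least-squares receivers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Peacock, Collings and Honig [1] determined the limiting signal-to-interference-plus-noise ratio (SINR) of the adaptive least-squares (ALS) receiver. They allow a general channel, data window and diagonal loading, with i.i.d. or orthogonal signatures and training. Their main result has three parts:

- seven equations for the sample resolvent (their Theorem 3);
- an SINR formula (their Theorem 2);
- a channel-independent relation between the ALS and minimum-mean-squared-error (MMSE) receivers (their Theorem 4).

We prove all three.

**Previous proofs.** The proof in [1] expands the resolvent separately over samples, streams and transmit dimensions. Two of these expansions need a rank-two asymptotic inversion lemma, and the ensembles are treated case by case. Evaluating the SINR takes 19 further unknowns, whose derivation is deferred to a thesis. Theorem 4 is then sketched by elimination.

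I know of no other proof in this generality, but several parts are known.

- The flat i.i.d. case is due to Xiao and Honig [2]. Channel independence for unweighted Gaussian samples goes back to Reed, Mallett and Brennan [3].
- For i.i.d. samples, the shortest route I know is to differentiate a deterministic equivalent such as that of Rubio and Mestre [4]; see also [5]. This leaves the work in the quoted theorem and excludes orthogonal training.
- Couillet, Hoydis and Debbah [6] treat noiseless Haar models in which a positive fraction of the columns is unused. Orthogonal training with more samples than streams uses every column.
- Operator-valued free probability [7] gives general, much heavier machinery for such spectra.

**What is new.** Our only resolvent computation is Lemma 1. It uses rank-one updates and one swap of two columns, and it covers i.i.d. and Haar samples, with noise, together. We apply it once to the signatures and once to the training. Bordering the matrix replaces the rank-two expansions, and one derivative replaces the 19 second-order unknowns. No limiting spectral law or deterministic equivalent is quoted.

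The proof also shows that the limits are deterministic, which [1] obtains only under a uniqueness assumption. It removes the hypothesis that i.i.d. signatures be unitarily invariant, and it justifies the case of zero loading.

The leave-one-out method is classical [8]. Using Haar invariance to get resolvent equations is due to Pastur and Vasilchuk [9], who use infinitesimal rotations. Differentiating equivalents, and reading them as a change of regularization, are also known ideas [10, 11].

## 2. The theorem

Let $K/N\to\alpha$, $M/N\to\beta$ and $n/N\to\eta$, all in $(0,\infty)$. Call a random $K\times n$ matrix *standard* if it is of one of two types.

- **I.i.d.** It is $n^{-1/2}$ times a matrix of i.i.d. entries of mean 0 and variance 1, with all moments finite. Put $\theta=0$.
- **Haar.** It is $\sqrt{L/n}$ times the upper left corner of an $L\times L$ Haar unitary, with $L$ of order $N$. Put $\theta=n/L\le1$.

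In limiting equations, $\theta$ denotes its limit.

The model of [1] is
$$C=HSA,\qquad Y=CT+Z,\qquad R=CC^*+\sigma^2I,\qquad \sigma>0 .$$
The training matrix $T$ is standard, with $L=\max(K,n)$ in the Haar case. The $N\times K$ matrix $\sqrt{N/K}\,S$ is standard, with $L=N$ in the Haar case. Put $\chi=0$ for i.i.d. $S$ and $\chi=1$ for Haar $S$. The noise $Z$ has i.i.d. $\mathcal{CN}(0,\sigma^2/n)$ entries.

The $M\times N$ channel $H$, the amplitudes $A=\operatorname{diag}(A_k)\succeq0$ and the window $W=\operatorname{diag}(W_m)\succeq0$ have bounded norms. The spectral distributions of $HH^*$, $A^2$ and $W$ converge to the laws of variables $\mathsf H,\mathsf P,\mathsf W$, none identically zero. The sequences $(H,A,W)$, $S$, $T$ and $Z$ are independent, so we condition on the first.

Write $P_k=A_k^2$, $\bar P=E\mathsf P$, $\bar W=E\mathsf W$ and $h_k=HSe_k$. The columns of $Y,T,Z$ are $y_m,t_m,z_m$. Set
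$$Q=(YWY^*+\lambda I+sR)^{-1},\qquad \Psi(u)=u^*TWY^*QYWT^*u .$$
The parameter $s$ is auxiliary. The ALS receiver has $s=0$ and loading $\lambda$, written $\mu/\eta$ in [1]. Its filter is $c=Qh_k$ (*semi-blind*) or $c=QYWT^*e_k$ (*trained*), and
$$\mathrm{SINR}_k=\frac{P_k|c^*h_k|^2}{c^*R_kc},\qquad R_k=R-P_kh_kh_k^* .$$
The SINR of the MMSE receiver is $\Gamma_k=P_kh_k^*R_k^{-1}h_k$.

Besides $\gamma^N=\frac1M\operatorname{tr}Q$, there are six quadratic forms.

| Form | Evaluated after the replacement |
|---|---|
| $r_m=y_m^*Qy_m$ and $\omega_m=t_m^*C^*QCt_m$ | $W_m\to0$ |
| $\rho_k=h_k^*Qh_k$ and $\psi_k=\Psi(e_k)$ | $A_k\to0$ |
| $\tau_j=\Psi(AS^*e_j)$ | $H\to H(I-e_je_j^*)$ |
| $\nu_j=v_j^*Qv_j$ | $H\to(I-v_jv_j^*)H$ |

Here $v_j$ is the $j$th left singular vector of $H$. In [1], $H^*H$ is made diagonal, so the last two replacements coincide. That paper states its results for averaged versions of these forms. Section 7 checks that they have the same limits.

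**Theorem.** *The following hold almost surely.*

**(a)** *Let $s=0$ and $\lambda=-z$, with $z\in\mathbb C^+$. Then $\gamma^N$ and the six forms converge, uniformly in their indices, to deterministic $\gamma,r,\omega,\rho,\psi,\tau,\nu\in\mathbb C^+$. Put*
$$p=\bar W-\psi,\quad g=\alpha\bar P\bar W-\tau,\quad x=\beta\Big(1-\frac\gamma\nu\Big),\quad w=E\frac{\mathsf W}{1+\mathsf Wr},\quad \mathcal E=E\frac{\mathsf P}{1+\mathsf Pp\rho}.$$
*Then*
$$\begin{gathered}
x=\alpha p\rho\,\mathcal E,\qquad g=\frac{\alpha p\,\mathcal E}{1-\chi x},\qquad \rho=\frac{\beta\nu}{1-\chi x}\,E\frac{\mathsf H}{1+\mathsf H\nu g},\\
\nu=\frac1{\sigma^2w-z},\qquad r=\omega+\frac\beta\eta\sigma^2\gamma,\qquad p=\frac{w}{1-\theta x/\eta},\qquad \omega=\frac{(\alpha/\eta)\rho\,\mathcal E}{1-\theta x/\eta}.
\end{gathered}\tag{1}$$

**(b)** *Let $\lambda>0$, or let $\lambda=0$ and $\eta\Pr(\mathsf W>0)>\beta$. The limits $\rho,\psi$ exist and are analytic near $s=0$, and the $s$-derivatives of $\rho_k,\psi_k$ converge to $\rho',\psi'$. At $s=0$,*
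$$\max_k\left|\mathrm{SINR}_k-\frac{P_ka_1^2\rho^2}{-a_1^2\rho'-a_2^2\psi'}\right|\to0,\tag{2}$$
*where $(a_1,a_2)=(1,-A_k\rho)$ for the semi-blind filter and $(a_1,a_2)=(A_kp,1)$ for the trained filter.*

**(c)** *Let $T$ be i.i.d. and $\lambda=0$. Let $r$ solve $E\frac{\mathsf Wr}{1+\mathsf Wr}=\frac\beta\eta$, and put*
$$\zeta=E\frac{\mathsf W}{1+\mathsf Wr}\Big/E\frac{\mathsf W}{(1+\mathsf Wr)^2}.$$
*Then, up to $o(1)$ uniformly in $k$,*
$$\mathrm{SINR}_k=\frac{\Gamma_k}{\zeta+(\zeta-1)\Gamma_k}\ \ \text{(semi-blind)},\qquad \mathrm{SINR}_k=\frac{\Gamma_k^2}{\zeta\Gamma_k+\zeta-1}\ \ \text{(trained)}.$$

The equation for $r$ in (c) is solvable exactly when $\eta\Pr(\mathsf W>0)>\beta$. This condition for zero loading is implicit in [1].

### Standard tools

Put $\varepsilon=N^{-1/2}$. A random quantity is $O(\delta)$ if, for every finite $q$, its norm is at most $c_q\delta$ in $L^q$. Such bounds multiply, by Hölder's inequality.

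**(T1)** Let the vector $t$ have $O(N)$ i.i.d. centred entries of variance $1/n$, each $O(\varepsilon)$. If $f,F=O(1)$ are independent of $t$, then $f^*t=O(\varepsilon)$ and $t^*Ft=\frac1n\operatorname{tr}F+O(\varepsilon)$. A sum of $n$ martingale differences, each $O(\varepsilon^2)$, is $O(\varepsilon)$. See [12, Lemmas 2.12 and B.26].

**(T2)** The norm of a standard matrix is $O(1)$, and is almost surely eventually below a constant [12, Chapter 5].

**(T3)** Let $f$ be a smooth function of an $L\times L$ Haar unitary and an independent matrix of i.i.d. $\mathcal{CN}(0,1/n)$ entries. If its Hilbert–Schmidt gradient is $O(1)$, then $f-Ef=O(\varepsilon)$. This is the moment form [14] of the unitary [13] and Gaussian log-Sobolev inequalities.

We also use Vitali's theorem: locally bounded holomorphic functions that converge on a set of uniqueness converge locally uniformly, with their derivatives. Applied along arbitrary sequences of indices, it preserves uniformity in the index.

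## 3. The resolvent lemma

In this section and the next, $C$ is any deterministic $M\times K$ matrix and $T$ is standard. The noise columns $z_m$ are independent $\mathcal{CN}(0,\Sigma/n)$, where $\Sigma\succeq0$ may be singular. Put
$$Y=CT+Z,\qquad Q=(YWY^*+\Lambda)^{-1},$$
with $\Lambda\succ0$ deterministic. Assume that $C,W,\Sigma,\Lambda,\Lambda^{-1}$ have bounded norms. The letters $a,b,u$ denote bounded deterministic vectors.

**Lemma 1.** *There are bounded deterministic $r,\omega,w,p,d\ge0$, with $d$ bounded away from 0, such that, for $\bar Q=(pCC^*+w\Sigma+\Lambda)^{-1}$,*
$$a^*Qb=a^*\bar Qb+O(\varepsilon),\qquad r_m=r+O(\varepsilon),\qquad \omega_m=\omega+O(\varepsilon).$$
*They satisfy*
$$w=\frac1n\sum_m\frac{W_m}{1+W_mr},\qquad d=1-\theta w\omega,\qquad pd=w,\tag{3}$$
$$\omega d=\tfrac1n\operatorname{tr}CC^*\bar Q+O(\varepsilon),\qquad r=\omega+\tfrac1n\operatorname{tr}\Sigma\bar Q+O(\varepsilon).\tag{4}$$

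*Proof.* In the Haar case, extend $T$ to all $L$ columns. Give the new columns independent noise and weight zero. For either type, the pairs $(t_m,z_m)$ are exchangeable.

Let $Q_m$ be $Q$ with $W_m$ set to zero, and let $Q_{ml}$ have both $W_m$ and $W_l$ set to zero. Put $G=EQ$. The Sherman–Morrison formula gives
$$Q=Q_m-\frac{W_m}{1+W_mr_m}Q_my_my_m^*Q_m,\qquad Qy_m=\frac{Q_my_m}{1+W_mr_m}.\tag{5}$$
The denominators are at least 1.

*Step 1: concentration.* For $l\ne m$,
$$a^*t_m,\quad a^*y_m,\quad a^*Q_my_m,\quad a^*Q_{ml}y_l,\quad y_l^*Q_{ml}y_m\quad\text{are all }O(\varepsilon).\tag{6}$$
In the i.i.d. case this is (T1). In the Haar case each expression has mean zero, because changing the sign of one pair $(t_i,z_i)$ preserves the joint law. So (T3) applies. The gradient bound, here and below, follows from (T2), $\|Q\|\le\|\Lambda^{-1}\|$ and $\mathrm dQ=-Q\,\mathrm d(YWY^*)\,Q$.

By (5) and (6), $a^*(Q-Q_m)b=O(\varepsilon^2)$.

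Next, $a^*Qb$ and $\omega_m$ are within $O(\varepsilon)$ of their means. In the Haar case this is again (T3). In the i.i.d. case, let $E_m$ be expectation given the first $m$ pairs, and apply (T1) to
$$a^*(Q-G)b=\sum_m(E_m-E_{m-1})\,a^*(Q-Q_m)b .$$
Normalized traces are averages of such bilinear forms, so they concentrate too. Hence so does $\omega_m=\frac1n\operatorname{tr}C^*Q_mC+O(\varepsilon)$.

*Step 2: swap two columns.* Define
$$\Xi_m=nE[Q_my_mt_m^*]=nE[Q_mCt_mt_m^*].$$
This matrix is bounded, by (6). Moreover,
$$n\,|a^*(Q_m-Q_{ml})y_mt_m^*b|\le nW_l\,|a^*Q_{ml}y_l|\,|y_l^*Q_{ml}y_m|\,|t_m^*b|=O(\varepsilon).$$
Exchangeability gives $E[Q_{ml}y_mt_m^*]=E[Q_{ml}y_lt_l^*]$. Therefore $\Xi_m=\Xi+O(\varepsilon)$ for every $m$, where $\Xi=\Xi_1$.

Note that $E\omega_m=\frac1n\operatorname{tr}C^*\Xi_m$. Define $\omega=E\omega_1$ and $r=\omega+\frac1n\operatorname{tr}\Sigma G$. Step 1, together with (T1) applied to $z_m$, gives
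$$\omega_m=\omega+O(\varepsilon),\qquad y_m^*Q_mCt_m=\omega+O(\varepsilon),\qquad r_m=r+O(\varepsilon).\tag{7}$$
Define $w,d,p$ by (3). Then $d\ge1-wr=\frac1n\sum_{m\le n}(1+W_mr)^{-1}$, which is bounded away from zero.

*Step 3: two identities.* Take expectations in
$$I-Q\Lambda=\sum_m\frac{W_m}{1+W_mr_m}\,Q_my_my_m^* .$$
By (6) and (7), replacing $r_m$ by $r$ costs $O(\varepsilon^3)$ per term. Also $nE[Q_my_my_m^*]=\Xi_mC^*+(EQ_m)\Sigma$. Hence
$$I-G\Lambda=w\,(\Xi C^*+G\Sigma)+O(\varepsilon).\tag{8}$$

The second identity is
$$GC=d\,\Xi+O(\varepsilon).\tag{9}$$
In the i.i.d. case it holds because $d=1$ and $\Xi=(EQ_1)C$. In the Haar case, (5)–(7) give
$$nE[QCt_mt_m^*]=\Big(1-\frac{W_m\,\omega}{1+W_mr}\Big)\Xi+O(\varepsilon).$$
Averaging over $m\le L$ and using $\frac nL\sum_{m\le L}t_mt_m^*=I$ proves (9).

Substituting (9) into (8) gives $G(pCC^*+w\Sigma+\Lambda)=I+O(\varepsilon)$, so $G=\bar Q+O(\varepsilon)$. Finally, (4) follows from (9) and the definitions of $\omega$ and $r$. ∎

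## 4. The limiting form of the lemma

Suppose now that $M/n\to\phi$ and that the spectral distribution of $CC^*$ converges to the law of a variable $\xi$. Fix $\lambda>0$ and $s,\sigma\ge0$. Suppose that $\Sigma-\sigma^2I$ and $\Lambda-\lambda I-s(CC^*+\sigma^2I)$ have bounded rank.

Put $\ell=\lambda+s(\xi+\sigma^2)$ and $D=p\xi+w\sigma^2+\ell$. The limit of (3)–(4) is
$$w=E\frac{\mathsf W}{1+\mathsf Wr},\quad d=1-\theta w\omega,\quad pd=w,\quad \omega d=\phi E\frac\xi D,\quad r=\omega+\phi E\frac{\sigma^2}D .\tag{10}$$

Write $\approx$ when the difference tends to zero almost surely. Such statements are uniform over any polynomial number of indices, bounded vectors and modifications of the data of bounded rank and norm.

**Lemma 2.** *System (10) has exactly one solution with $r,\omega\ge0$ and $d>0$. It satisfies $0<p\le\bar W$, with $p<\bar W$ if $\sigma>0$. With this solution used in $\bar Q$,*
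$$r_m\approx r,\qquad\omega_m\approx\omega,\qquad a^*Qb\approx a^*\bar Qb,\tag{11}$$
$$a^*QYWT^*u\approx p\,a^*\bar QCu,\tag{12}$$
$$u^*TWT^*u-\Psi(u)\approx p\|u\|^2-p^2u^*C^*\bar QCu,\qquad u^*TWT^*u\approx\bar W\|u\|^2 .\tag{13}$$

*Proof.* Every subsequential limit of the numbers in Lemma 1 solves (10), so a solution exists. Clearly $w,p>0$.

For uniqueness, put $V=\sigma^2+\ell/w$ and $\pi=\theta\phi\Pr(\xi>0)$. We have $\pi\le1$, since $\operatorname{rank}C\le L$ in the Haar case. From (10),
$$w\omega=\phi E\frac{\xi}{\xi+dV},\qquad wr=\phi E\Big[1-\frac\ell D\Big].$$
The first identity turns $d=1-\theta w\omega$ into
$$1=\frac{1-\pi}d+\theta\phi\,E\frac{\mathbf 1_{\xi>0}}{d+\xi/V}.$$
The right side is strictly decreasing in $d$ and nonincreasing in $w$.

Take two solutions with $w_1\le w_2$. Then $d_1\ge d_2$, so $p_1\le p_2$, so $w_1r_1\le w_2r_2$. Since $wr=E\frac{\mathsf Wr}{1+\mathsf Wr}$ is strictly increasing in $r$, we get $r_1\le r_2$, and hence $w_1\ge w_2$. Thus $w_1=w_2$, and $w$ determines the other unknowns.

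The numbers in Lemma 1 therefore converge, along every choice of the modifications. Markov's inequality and Borel–Cantelli give (11).

Jensen's inequality gives $1/w\ge r+1/\bar W$. So $1/p=1/w-\theta\omega\ge1/\bar W+(r-\omega)$, which proves the bounds on $p$.

For (12) and (13), append the row $u^*$ to $C$, and replace $\Sigma,\Lambda$ by $\Sigma\oplus0,\ \Lambda\oplus1$. This leaves (10) unchanged. By block inversion, the last columns of the new $Q$ and $\bar Q$ are
$$\frac1{1+J}\binom{-QYWT^*u}{1}\qquad\text{and}\qquad\frac1{1+\bar J}\binom{-p\bar QCu}{1},$$
where $J$ and $\bar J$ are the two sides of the first relation in (13). Since $\bar J$ is nonnegative and bounded, (11) for the bordered model gives that relation and (12). The special case $C=0$, $\Sigma=0$ has $p=\bar W$ and gives the second relation in (13). ∎

## 5. Proof of (a)

We return to the model of Section 2.

**First application: the signatures.** For $\kappa>0$, apply Lemma 2 with
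$$(C,T,W,\Sigma,\Lambda)\ \leftarrow\ \big(\sqrt{K/N}\,H,\ \sqrt{N/K}\,S,\ A^2,\ 0,\ \kappa I\big).$$
Then $\phi=\beta/\alpha$, $\theta=\chi\alpha$ and $\xi=\alpha\mathsf H$. Mark the solution by a subscript 0 and put $x=\alpha r_0w_0$. Since $\omega_0=r_0$, system (10) reads
$$w_0=E\frac{\mathsf P}{1+\mathsf Pr_0},\qquad p_0=\frac{w_0}{1-\chi x},\qquad r_0=\frac\beta{1-\chi x}E\frac{\mathsf H}{\alpha p_0\mathsf H+\kappa}.\tag{14}$$
These are the MMSE equations of [1, Theorem 1] at $z=-\kappa$.

By (11),
$$h_k^*(CC^*-P_kh_kh_k^*+\kappa I)^{-1}h_k\approx r_0 .\tag{15}$$
Put $C_j=H(I-e_je_j^*)SA$ and $u_j=AS^*e_j$. Apply (13) with the channel $H(I-e_je_j^*)$ and the vector $u=\sqrt{K/N}\,e_j$, which lies in its kernel. This gives
$$\|u_j\|^2-u_j^*C_j^*(C_jC_j^*+\kappa I)^{-1}C_ju_j\approx\alpha p_0,\qquad\|u_j\|^2\approx\alpha\bar P.\tag{16}$$

By (5) and (15),
$$\tfrac1N\operatorname{tr}CC^*(CC^*+\kappa I)^{-1}\approx\tfrac1N\sum_k\frac{P_kr_0}{1+P_kr_0}\to x .$$
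This holds for all rational $\kappa>0$ at once. So the spectral distribution of $CC^*$ converges almost surely to a deterministic law. From now on $\xi$ has that law, and
$$\beta E\frac\xi{\xi+\kappa}=x .\tag{17}$$

**Second application: the training.** Fix $\lambda>0$ and $s\ge0$. Condition on $S$ and apply Lemma 2 to $Y=CT+Z$, with $\phi=\beta/\eta$. Now
$$\bar Q=\frac{(CC^*+\kappa I)^{-1}}{p+s},\qquad\text{where}\quad\kappa=\frac{\lambda+\sigma^2(w+s)}{p+s}.$$
Thus the ALS resolvent behaves like an MMSE resolvent at noise level $\kappa$. We use the first application at this value of $\kappa$.

Lemma 2 already gives the limits of $r_m$ and $\omega_m$. Each other replacement in the table changes $C$ by rank at most one. So (11), (13) and (15) give
$$\rho_k\approx\rho:=\frac{r_0(\kappa)}{p+s},\qquad\psi_k\approx\psi:=\bar W-p .\tag{18}$$
At $s=0$, using also (16) and (17), we get
$$\nu_j\approx\nu:=\frac1{p\kappa},\qquad\tau_j\approx\tau:=\alpha\bar P\bar W-\alpha pp_0,\qquad\gamma^N\approx\gamma:=\nu\Big(1-\frac x\beta\Big).$$

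In particular $r_0=p\rho$, $w_0=\mathcal E$ and $g=\alpha pp_0$. So the definition of $x$ and (14) are the first line of (1), with $z=-\lambda$. By (10) and (17), $\omega d=x/(\eta p)$, and hence $d=1-\theta x/\eta$. Now (10) and the definition of $\kappa$ give the second line of (1).

All seven limits are positive. For $\psi$ and $\tau$ this uses $p<\bar W$ and $p_0\le\bar P$.

**Complex $z$.** At $s=0$, each form is the Stieltjes transform of a positive measure on $[0,\infty)$, whose mass is bounded by (T2). Vitali's theorem extends the convergence from negative rational $z$ to $\mathbb C\setminus[0,\infty)$.

Each limit is positive on the negative axis and tends to 0 at $-\infty$, so it is nonconstant. Its imaginary part is nonnegative on $\mathbb C^+$, hence positive by the open mapping theorem.

For $z\in\mathbb C^+$, it follows that $p$ and $g$ lie in the lower half-plane. So $r$, $p\rho$ and $\nu g$ avoid $(-\infty,0]$. The three expectations in (1) are therefore holomorphic and nonzero. The identity theorem extends (1), with denominators cleared, from the negative axis. The equations for $g$ and $p$ then show that $1-\chi x$ and $1-\theta x/\eta$ do not vanish. ∎

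## 6. Proof of (b) and (c)

Zero loading needs one standard net argument.

**Lemma 3.** *If $\eta\Pr(\mathsf W>0)>\beta$, then almost surely $YWY^*\succeq c_1I$ for large $N$, with a constant $c_1>0$. The same holds simultaneously after each single replacement $W_m\to0$ or $A_k\to0$.*

*Proof.* For some $\delta>0$ and all large $N$, there are $n'=\lceil(1+\delta)M\rceil$ weights above $\delta$, even after a replacement. Let $Y'$ consist of those columns.

Given $CT$ and a unit vector $a$, the vector $Y'^*a$ is Gaussian with covariance $\sigma^2I/n$. Bounding its density gives
$$\Pr(\|Y'^*a\|\le2t)\le\frac{(4t^2n/\sigma^2)^{n'}}{n'!}\le(c_2t)^{2n'} .$$
By (T2), eventually $\|Y'\|\le c_3$. If $Y'$ then has a singular value below $t$, the displayed event occurs at some point of a $(t/c_3)$-net of the unit sphere. There is such a net with at most $(3c_3/t)^{2M}$ points. For small fixed $t$, the total probability is at most $2^{-M}$. Sum over the replacements and apply Borel–Cantelli. ∎

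**Proof of (b).** Put
$$\tilde Q_k=(YWY^*+\lambda I+sR_k)^{-1},\qquad \hat s_k=YWT^*e_k,\qquad\Delta_k=1+P_kp\rho .$$
First let $\lambda>0$ and $s\ge0$, and apply Lemma 2 with $\Lambda=\lambda I+sR_k$. The matrix $\bar Q^{-1}$ is the one used for $\rho_k$ in (18), plus $pP_kh_kh_k^*$. So Sherman–Morrison gives $h_k^*\bar Qh_k\approx\rho/\Delta_k$. Since $Ce_k=A_kh_k$, relations (11)–(13) become
$$h_k^*\tilde Q_kh_k\approx\frac\rho{\Delta_k},\qquad h_k^*\tilde Q_k\hat s_k\approx\frac{A_kp\rho}{\Delta_k},\qquad\hat s_k^*\tilde Q_k\hat s_k\approx\bar W-\frac p{\Delta_k}.\tag{19}$$

Let $\lambda_0\ge0$ be the actual loading. The left sides of (19), and $\rho_k,\psi_k,r_m$, are holomorphic and uniformly bounded near $(\lambda,s)=(\lambda_0,0)$ in $\mathbb C^2$. For $\lambda_0=0$ this uses Lemma 3.

The positive rational points of this neighbourhood form a set of uniqueness. By Vitali's theorem, $\rho,\psi,r$ extend holomorphically to it. Since $\Delta_k\ge1$ at $(\lambda_0,0)$, Vitali's theorem also shows that (19) holds near that point and may be differentiated in $s$.

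At $s=0$ the filter is $c=\tilde Q_kf$, with $f=h_k$ or $f=\hat s_k$, and
$$c^*R_kc=-\partial_s\,f^*\tilde Q_kf .$$
Differentiate (19), using $p'=-\psi'$:
$$c^*R_kc\approx\frac{-\rho'-P_k\rho^2\psi'}{\Delta_k^2}\ \ \text{(semi-blind)},\qquad c^*R_kc\approx\frac{-P_kp^2\rho'-\psi'}{\Delta_k^2}\ \ \text{(trained)}.$$
In both cases (19) gives the signal power $P_k|c^*h_k|^2\approx P_ka_1^2\rho^2/\Delta_k^2$.

To divide uniformly in $k$, we need $\rho',\psi'<0$. The inequality $QRQ\succeq\sigma^2Q/\|Q^{-1}\|$ gives $-\rho'\ge c_4\rho$ and $-\psi'\ge c_4\psi$, with $c_4>0$. The limits $\rho,\psi$ are positive for $\lambda>0$ and nonincreasing in $\lambda$, so they are positive at $\lambda_0$. This proves (2). ∎

**Proof of (c).** Here $\theta=0$, so $d=1$ and $p=w$. Let $\lambda\downarrow0$ in (10) and (18). Then $\kappa\to\sigma^2$, and $r_0$ is continuous because the forms in (15) are equicontinuous in $\kappa>0$. For small $s\ge0$ we obtain
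$$r(w+s)=\frac\beta\eta,\qquad w=E\frac{\mathsf W}{1+\mathsf Wr},\qquad\rho=\frac{r_0(\sigma^2)}{w+s}.$$
At $s=0$, $r$ is therefore the number in the statement. Differentiating there gives
$$r'=-\frac{r(1+w')}w,\qquad w'=-r'\,E\frac{\mathsf W^2}{(1+\mathsf Wr)^2}.$$
Eliminating $r'$ yields $1+w'=\zeta$. Hence $-\psi'=\zeta-1$ and $-\rho'=\zeta\rho/w$. By (15), $\Gamma_k\approx P_kr_0(\sigma^2)=P_kw\rho$. Substitution in (2) gives both formulas. ∎

## 7. The averaged variables of [1]

Each of $\omega_m,\rho_k,\psi_k,\tau_j$ is a quadratic form in one row or column of $T$ or $S$. Put $F=WY^*QYW$, and first take $\lambda>0$, $s\ge0$.

When the relevant matrix is i.i.d., [1] uses
$$\omega^N=\tfrac1n\operatorname{tr}C^*QC,\quad\rho^N=\tfrac1N\operatorname{tr}H^*QH,\quad\psi^N=\tfrac1n\operatorname{tr}F,\quad\tau^N=\tfrac1N\operatorname{tr}ATFT^*A .$$
The replacement in the table changes the matrix under the trace by bounded rank, and makes it independent of that row or column. By (T1) and (T2), each trace differs from the corresponding form by $O(\varepsilon)$.

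When the matrix is Haar, [1] uses either the plain average of the form or one of
$$\frac{\operatorname{tr}(I-SS^*)H^*QH}{N-K},\qquad\frac{\operatorname{tr}(I-T^*T)F}{n-K},\qquad\frac{\operatorname{tr}(\frac KnI-TT^*)C^*QC}{K-n}.$$
These are exactly the averages of $\rho_k$, $\psi_k$ and $\omega_m$ over the unused columns or rows of the Haar matrix, regarded as streams of power zero or samples of weight zero. Our proof covers these indices. Lemma 1 includes unused columns, and unused rows are included by padding $C$ with zero columns.

Finally, $\nu^N$ is a plain average, and $r^N=\omega^N+\frac\beta\eta\sigma^2\gamma^N$. Vitali's theorem extends all these limits as before. So (a) is Theorem 3 of [1]. There $\beta E[\,\cdot\,]$ is written $\min(\beta,1)E[\,\cdot\,]$, because only $\min(M,N)$ eigenvalues of $HH^*$ are counted.

Since $-\partial_sQ=QCC^*Q+\sigma^2Q^2$, the second-order variables of [1] satisfy, at $s=0$,
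$$\rho_4^N+\sigma^2\rho_2^N=-\partial_s\rho^N,\qquad\psi_4^N+\sigma^2\psi_2^N=-\partial_s\psi^N .$$
So (b) gives Theorem 2 of [1]. These two sums are the only second-order quantities in the SINR, and their limits are obtained by differentiating (18). Part (c) is Theorem 4 of [1].
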